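# Unbounded gaps between homology nilpotency and rational cone length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parent constructed a space of rational cone length 3 and homology nilpotency 4, and asked whether the difference is always at most one. We show that it is unbounded. For all integers $1\le n\le m\le (3n-1)/2$ there is a simply connected finite complex whose rational category and cone length are $n$ and whose homology nilpotency is exactly $m$. We also answer the other two problems in Parent's memoir. The Ganea formula fails for homology nilpotency. The number of spheres needed for spherical stabilization takes every value in $\{0,1,2,\dots,\infty\}$.

## 1. Introduction

Spaces are simply connected and of finite rational type. Commutative differential graded algebras (cdgas) are over $\mathbb Q$ and connected. A cdga $C$ is *$n$-short* if $(C^+)^{n+1}=0$. Let $M$ be the minimal Sullivan model of $X$.

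By Cornea [C1, C2], the rational cone length $\mathrm{Cl}_0(X)$ is the least $n$ such that $M$ is quasi-isomorphic to an $n$-short cdga. This number is denoted $\mathrm{nil}_h(M)$ in [P].

The *homology nilpotency* $\mathrm{Hnil}(X)$ is the least $n$ such that $(M^+)^{n+1}$ lies in an acyclic differential ideal of $M$. Equivalently, it is the least $n$ such that $M$ has a *surjective* quasi-isomorphism onto an $n$-short cdga. The notion is due to Carrasquel-Vera [CV, Definition 20]. One has
$$\mathrm{cat}_0(X)\le \mathrm{Cl}_0(X)\le \mathrm{Hnil}(X).$$

### Previous results

The first two invariants differ by at most one. Dupont [D] showed that they can differ, and Parent and Tanré [PT] gave examples for every category at least 3. For the last invariant, the best results I know are those of Parent [P]:

* If $\mathrm{Cl}_0(X)\le2$, then $\mathrm{Hnil}(X)=\mathrm{Cl}_0(X)$.
* There is a space with $\mathrm{Cl}_0=3$ and $\mathrm{Hnil}=4$.
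* $\mathrm{Hnil}(X\times Y)\le \mathrm{Hnil}(X)+\mathrm{Hnil}(Y)$.
* For every $X$ there is a degreewise finite wedge of spheres $S$ with $\mathrm{Hnil}(X\vee S)=\mathrm{cat}_0(X)$.

The last chapter of [P] poses three problems.

1. Is $\mathrm{Hnil}\le \mathrm{Cl}_0+1$ always true? If not, are the finite gaps unbounded? Can the gap be infinite?
2. Is $\mathrm{Hnil}(X\times S^j)=\mathrm{Hnil}(X)+1$? Is $\mathrm{Hnil}$ additive on products?
3. Let $\sigma(X)$ be the least number of spheres in a wedge $S$ with $\mathrm{Hnil}(X\vee S)=\mathrm{cat}_0(X)$. Can $\sigma(X)$ equal 2? Can it be any positive integer?

### New results

**Theorem A.** *Let $1\le n\le m\le(3n-1)/2$. There is a simply connected finite complex $X$ with*
$$\mathrm{cat}_0(X)=\mathrm{Cl}_0(X)=n,\qquad \mathrm{Hnil}(X)=m .$$
*In particular $(\mathrm{Cl}_0,\mathrm{Hnil})=(2k+1,3k+1)$ occurs for every $k\ge0$, so every finite gap occurs.*

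The case $k=1$ is Parent's divergence theorem. The gap is also unbounded on closed manifolds (Corollary 5.4).

**Theorem B.** *For every $l\ge1$ there are a simply connected finite complex $X$ and a product $Y$ of $l$ even-dimensional spheres such that*
$$\mathrm{Hnil}(X\times Y)=\mathrm{Hnil}(X)=4l,\qquad \mathrm{Hnil}(Y)=l.$$
*Thus the Ganea formula fails, and additivity fails by an arbitrarily large amount.*

**Theorem C.** *For every $k\in\{0,1,2,\dots,\infty\}$ there is a space $Y$ with $\mathrm{cat}_0(Y)=3$ and $\sigma(Y)=k$. For finite $k$ it is a finite complex. In particular, the wedge in Parent's stabilization theorem cannot in general be taken finite.*

This answers all the questions above except one. I do not decide whether $\mathrm{Cl}_0(X)<\infty$ is compatible with $\mathrm{Hnil}(X)=\infty$. I also do not claim that the ratio $3/2$ is optimal.

### Method

Our building block is extracted from Parent's example. There an acyclic ideal is forced to contain a primitive $xt$, and hence the essential cocycle $xat$. Two new steps make $k$ such obstructions accumulate.

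First, we combine $k$ blocks by dividing their tensor product by the square of an ideal. Each block then adds only 2 to the cone length.

Second, we twist the differential of the minimal model by the non-closed elements $a_i$. In general the twisted operator does not square to zero, but it does in the weights we need. A Künneth argument then handles all choices of primitives at once, and shows that each block adds 3 to $\mathrm{Hnil}$.

## 2. Preliminaries

We use the following standard facts from [FHT].

**(F1)** If $C$ is a cdga model of $X$, there is a quasi-isomorphism $M\to C$. Tensor products model products, and $\mathbb Q\oplus\bigoplus_i C_i^+$ models a wedge. A simply connected cdga with finite-dimensional cohomology models a finite complex.

**(F2)** If $(M^+)^n$ contains a non-exact cocycle, then $\mathrm{cat}_0(X)\ge n$. Also $\mathrm{cat}_0(X\vee Y)=\max(\mathrm{cat}_0X,\mathrm{cat}_0Y)$.

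**(F3)** A map from a semifree dg module lifts up to homotopy through any quasi-isomorphism. Semifree resolutions compute derived tensor products.

### Weights

Fix $\mu\ge1$, a vector $\delta\in\{0,1\}^\mu$, and a positive multiple $q$ of 4. For $\alpha\in\mathbb N^\mu$ put $|\alpha|=\sum_j\alpha_j$ and
$$\deg(h,\alpha)=h+\sum_{j=1}^{\mu}\alpha_j\,(\delta_j+q^j+q^{\mu+1}).$$
Weights are ordered coordinatewise. A *weighted cdga* is a cdga with a decomposition
$$B=\mathbb Q\oplus\bigoplus_{\alpha\ne0}\ \bigoplus_{1\le h\le|\alpha|}B^h_\alpha$$
into finite-dimensional pieces, subject to the following conditions. The piece $B_\alpha^h$ lies in degree $\deg(h,\alpha)$. Products add the *height* $h$ and the *weight* $\alpha$. The differential preserves weight and raises height by one.

Signs are always determined by the degree. A weighted cdga is simply connected and of finite type. Write $B_\alpha=\bigoplus_hB_\alpha^h$.

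The ideals in the definition of $\mathrm{Hnil}$ need not respect weights. The degrees were chosen so that they do in a range.

**Lemma 2.1.** *Let $0<|\alpha|<q/2$. Then $B^{\deg(h,\alpha)}=B^h_\alpha$ for $0\le h\le|\alpha|$. Consequently, for every differential ideal $J\subset B$, the complex $J_\alpha=J\cap B_\alpha$ satisfies*
$$H(J_\alpha)=\bigoplus_{1\le h\le|\alpha|}H^{\deg(h,\alpha)}(J).$$
*All these degrees are less than $q^{\mu+2}$.*

*Proof.* The base-$q$ digits of $\deg(h,\alpha)$ are
$$h+\textstyle\sum_j\delta_j\alpha_j,\quad \alpha_1,\ \dots,\ \alpha_\mu,\quad |\alpha| .$$
Suppose $\deg(h',\alpha')=\deg(h,\alpha)$ with $0\le h'\le|\alpha'|$. Then $|\alpha'|q^{\mu+1}<(|\alpha|+1)q^{\mu+1}$, so $|\alpha'|\le|\alpha|$. Comparing digits gives $(h',\alpha')=(h,\alpha)$. The remaining assertions follow. ∎

**Lemma 2.2.** *A weighted cdga $B$ has a minimal model $\varphi:M\to B$ such that $M$ is weighted and $\varphi$ preserves height and weight.*

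*Proof.* Suppose the generators with $|\alpha|<p$ have been constructed, and that $\varphi$ is a quasi-isomorphism in those weights. In each weight with $|\alpha|=p$, adjoin closed generators for the cokernel of $H(\varphi)$, and generators killing its kernel.

The former have heights in $[1,p]$. The kernel is represented by decomposable elements, whose heights lie in $[2,p]$. So the latter generators have heights in $[1,p-1]$ and decomposable differentials. Now $\varphi$ is a quasi-isomorphism for $|\alpha|\le p$. ∎

All modules below are graded by weight. Resolutions and lifts are constructed with homogeneous choices, so they preserve weights.

## 3. The algebras

### One block

A block uses two weight coordinates, both with $\delta_j=0$. Consider the free cdga on the following generators.

| generator | $x$ | $y$ | $a$ | $t$ | $r$ | $t'$ | $r'$ |
|---|---|---|---|---|---|---|---|
| weight | $(1,0)$ | $(0,1)$ | $(1,1)$ | $(1,2)$ | $(2,2)$ | $(1,2)$ | $(2,2)$ |
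| height | 1 | 1 | 1 | 1 | 1 | 2 | 2 |
| differential | 0 | 0 | $xy$ | $t'$ | $r'$ | 0 | 0 |

The first five generators have odd degree. Let $T$ be the quotient of this cdga by all weights that are not $\le(3,3)$. Any product of two of $t,r,t',r'$ vanishes in $T$. Put
$$N=\Lambda(x,y,a)\subset T,\qquad I=(t'-ya,\ r'-xt,\ xya)\subset T,\qquad A=T/I.$$

The inclusion $N\to T$ is a quasi-isomorphism. Indeed, the free cdga is $N$ tensored with a contractible algebra, and all weights of $N$ are $\le(2,2)$.

The ideal $I$ is differential, because $t'-ya$ and $xya$ are cocycles and
$$d(r'-xt)=xt'=x(t'-ya)+xya .$$
Each generator of $I$ has second weight coordinate 2, so $I^2=0$.

The algebra $A$ is $(N/(xya))\otimes\langle1,t,r\rangle$, truncated to weights $\le(3,3)$, with
$$da=xy,\qquad dt=ya,\qquad dr=xt .$$
This is a variant of Parent's algebra, in which $dt=ays$, with the factor $s$ removed. Heights are at most 3 in $A$ and at most 4 in $T$.

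Let $F=N\oplus Nt$ be the semifree $N$-module with $dt=ya$. It has an evident map to $A$.

**Lemma 3.1.**

(a) *The element $xat$ is a cocycle of $F$, and its image in $A$ is not exact.*

(b) *The map $F\to A$ extends to a semifree resolution $G\to A$ over $N$ in which no additional generator has weight $\le(2,2)$. In particular $G_{(2,2)}=\langle xt,\,xya\rangle$.*

*Proof.* (a) We have $d(xa)=0$ and $xa\cdot ya=0$, so $xat$ is a cocycle. The space $A_{(3,3)}$ has basis $ar$ in height 2 and $xyr,\ xat$ in height 3. Since $d(ar)=xyr+xat$, the element $xat$ is not exact.

(b) The map $F\to A$ is bijective in every weight $\le(2,2)$ other than $(2,2)$. In weight $(2,2)$ the two complexes are $xt\mapsto-xya$ and $r\mapsto xt$, and both are acyclic. So $F\to A$ is a quasi-isomorphism in weights $\le(2,2)$. The usual construction of a resolution adjoins generators only in other weights, and these do not affect weights $\le(2,2)$. ∎

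### Combining blocks

Take $k\ge0$ blocks $T_1,\dots,T_k$ on disjoint weight coordinates. Add one coordinate with $\delta_j=1$. Let $s$ be a cocycle of height 1 whose weight is the unit vector in that coordinate. Then $|s|\equiv2\pmod 4$. Define
$$\mathbf T=T_1\otimes\cdots\otimes T_k\otimes\mathbb Q[s]/(s^2),\qquad \mathbf I=(I_1,\dots,I_k,s)\subset\mathbf T,\qquad B(k)=\mathbf T/\mathbf I^2 .$$

Write $\mathbf N,\mathbf A,\mathbf F,\mathbf G$ for the tensor products of the $N_i,A_i,F_i,G_i$. Then $B(k)$ is a finite-dimensional weighted $\mathbf N$-algebra. Since $I_i^2=0$, there is an exact sequence of dg $\mathbf N$-modules
$$0\to s\mathbf A\ \oplus\ \bigoplus_{i=1}^k\Big(I_i\otimes\bigotimes_{j\ne i}A_j\Big)\to B(k)\to\mathbf A\to0 .\tag{1}$$

Finally, let $l\ge1$ and $k_1,\dots,k_l\ge0$, and put $k=\sum_jk_j$. Using disjoint weight coordinates, set
$$B=B(k_1)\otimes\cdots\otimes B(k_l).$$
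Thus $\mu=2k+l$. Choose $q>2(6k+l)$. Let $X$ be a finite complex with model $B$.

**Theorem 3.2.** $\ \mathrm{cat}_0(X)=\mathrm{Cl}_0(X)=2k+l$ *and* $\mathrm{Hnil}(X)=3k+l$.

Theorem A follows by taking $k=m-n$ and $l=3n-2m$. We prove Theorem 3.2 in the next two sections.

## 4. Upper bounds

**Proposition 4.1.** *The algebra $B(k)$ contains a quasi-isomorphic $(2k+1)$-short sub-cdga. Hence $X$ has a finite-dimensional $(2k+l)$-short model.*

*Proof.* Put $\mathfrak n=\mathbf N^+$ and $\overline B=B(k)/\mathfrak nB(k)$. Call the letters $t_i',r_i',s$ *marked*. A basis of $\overline B$ consists of the words
$$w_1\cdots w_k\,s^e,\qquad w_i\in\{1,t_i,r_i,t_i',r_i'\},\quad e\in\{0,1\},$$
that have at most one marked letter. Write $\overline B=\mathbb Q\oplus U\oplus W$, where $U$ is spanned by the nonempty unmarked words and $W$ by the marked words. The space $W$ is the image of $\mathbf I$, and
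$$W^2=0,\qquad dW=0,\qquad dU\subset W.$$

The map $d$ is injective on $U$, since distinct unmarked words have nonzero differentials with disjoint supports. Choose a graded complement $W=dU\oplus H$. Let $B'\subset B(k)$ be the preimage of the sub-cdga $\mathbb Q\oplus H$. The quotient $B(k)/B'\cong U\oplus dU$ is acyclic, so $B'\to B(k)$ is a quasi-isomorphism.

Now work in $B(k)$, where $\mathbf I^2=0$. Since $B'^+\subset\mathfrak nB(k)+\mathbf I$, we get
$$(B'^+)^{2k+2}\subset\mathfrak n^{2k+2}B(k)+\mathfrak n^{2k+1}\,\mathbf I .$$
By the pigeonhole principle, a nonzero monomial of $\mathbf N$ of length at least $2k+1$ is divisible by some $x_iy_ia_i\in I_i$. One of length at least $2k+2$ is divisible by two of these elements. So both terms on the right vanish.

The last assertion follows by taking tensor products, since $\sum_j(2k_j+1)=2k+l$. ∎

From now on, $\varphi:M\to B$ is the tensor product of weighted minimal models of the $B(k_j)$. Number the blocks of $B$ from 1 to $k$, and let $\mathbf N,\mathbf A,\mathbf F,\mathbf G$ refer to all of them.

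**Proposition 4.2.** $\mathrm{Hnil}(X)\le3k+l$.

*Proof.* By (1), heights in $B(k_j)$ are at most $3k_j+1$. So $H(M)$ vanishes in heights above $m=3k+l$.

In the height-$m$ part of $M$, choose a weight-homogeneous complement to the cocycles. Let $J$ be the sum of this complement and all heights above $m$. Then $J$ is an acyclic subcomplex. All generators of $M$ have positive height, so $J$ is an ideal containing $(M^+)^{m+1}$. ∎

## 5. Lower bounds

In the weights of $x_i,y_i,s_j$, the algebra $B$ is spanned by these elements. In the weight of $a_i$ it is spanned by $a_i$ and $x_iy_i$. By the construction in Lemma 2.2, we may therefore take $x_i,y_i,a_i,s_j$ among the generators of $M$, with $da_i=x_iy_i$, mapping to their namesakes in $B$. In particular $M$ is semifree over $\mathbf N$ and over each $N_i$.

The *$i$-weight* of an element is the component of its weight in the two coordinates of block $i$. Put $\mathbf s=s_1\cdots s_l$. Let $M'\subset M$ be the summand on which all $l$ of the $s$-coordinates equal 1. It is a semifree $\mathbf N$-module.

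The corresponding summand of $B$ is $\mathbf s\mathbf A$. So $\varphi$ restricts to a quasi-isomorphism of $\mathbf N$-modules
$$M'\xrightarrow{\ \simeq\ }\mathbf s\mathbf A\cong\mathbf A,\qquad \mathbf s\mapsto1,\tag{2}$$
where we suppress the even degree shift.

**Proposition 5.1.** *The ideal $(M^+)^{2k+l}$ contains a non-exact cocycle. Hence $\mathrm{cat}_0(X)\ge2k+l$.*

*Proof.* By (F3), the map $\mathbf F\to\mathbf A$ lifts through (2), up to homotopy, to an $\mathbf N$-linear chain map $\eta:\mathbf F\to M'$. By Lemma 3.1(a) and the Künneth theorem, the cocycle
$$\eta\Big(\prod_ix_ia_it_i\Big)=\Big(\prod_ix_ia_i\Big)\,\eta(t_1\cdots t_k)$$
is not exact. Every monomial of $M'$ involves each of the $l$ tensor factors of $M$, so $M'\subset(M^+)^l$. The displayed cocycle therefore lies in $(M^+)^{2k+l}$. ∎

The next lemma is a property of the minimal model that $B$ does not have, since $x_ir_i\neq0$ in $B$.

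**Lemma 5.2.** *Multiplication by $x_i$ annihilates every element of $M$ of $i$-weight $(2,2)$.*

*Proof.* Call $\beta\in\mathbb N^2$ *forbidden* if $\beta\le(2,2)$ and $\beta\notin\{(0,0),(1,2)\}$. Call a dg $N_i$-module $E$ *good* if $H(\mathbb Q\otimes^{\mathbf L}_{N_i}E)$ vanishes in all forbidden $i$-weights.

Goodness is invariant under quasi-isomorphism. It is preserved by tensoring with a complex of $i$-weight zero. If two terms of a short exact sequence are good, so is the third.

The module $T_i\simeq N_i$ is good. By Lemma 3.1(b), the resolution $G_i$ has no generator of forbidden weight, so $A_i$ is good. Hence $I_i$ is good. By (1), $B$ is good, and therefore so is $M$. Thus the minimal Sullivan algebra
$$\overline M=\mathbb Q\otimes_{N_i}M=M/(x_i,y_i,a_i)$$
has no cohomology in forbidden $i$-weights.

We claim that $\overline M$ has no generator of forbidden $i$-weight. Otherwise choose such a generator $v$, of weight $\alpha$, with $|\alpha|$ minimal. A decomposable monomial of weight $\alpha$ would be a product of generators of $i$-weights $(0,0)$ and $(1,2)$. No such product has forbidden $i$-weight. So $\overline M_\alpha$ contains no nonzero decomposable element. Then $v$ is a non-exact cocycle, a contradiction.

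It follows that in a monomial of $M$ of $i$-weight $(2,2)$, the factor from $N_i$ has weight $(2,2)$ or $(1,0)$. That factor is $x_iy_ia_i$ or $x_i$. Both are annihilated by $x_i$. ∎

### The twisted complex

For $K\subset\{1,\dots,k\}$, let $\beta(K)\in(\mathbb N^2)^k$ have $i$-th component $(3,3)$ if $i\in K$ and $(2,2)$ otherwise. Let $E$ be a dg $\mathbf N$-module, graded by the block weights, such that
$$x_iE_\beta=0\quad\text{whenever }\beta_i=(2,2).\tag{$*$}$$
With formal even symbols $\varepsilon_K$, define
$$\mathrm{Tw}(E)=\bigoplus_KE_{\beta(K)}\,\varepsilon_K,\qquad D(e\,\varepsilon_K)=(de)\,\varepsilon_K+\sum_{i\notin K}(a_ie)\,\varepsilon_{K\cup\{i\}}.$$
The $a_i$ anticommute, and $d(a_ie)+a_i\,de=x_iy_ie$. Hence
$$D^2(e\,\varepsilon_K)=\sum_{i\notin K}(x_iy_ie)\,\varepsilon_{K\cup\{i\}},$$
which is zero by $(*)$. So $\mathrm{Tw}(E)$ is a $\mathbb Z/2$-graded complex. It is natural for weight-preserving $\mathbf N$-linear chain maps between modules satisfying $(*)$.

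**Proposition 5.3.** *Let $J\subset M$ be a differential ideal containing $(M^+)^{3k+l}$. Then $H^j(J)\ne0$ for some $j<q^{\mu+2}$. Hence $\mathrm{Hnil}(X)\ge3k+l$.*

*Proof.* The module $M'$ satisfies $(*)$ by Lemma 5.2, and $\mathbf G$ satisfies it by Lemma 3.1(b). Put
$$z=\mathbf s\prod_{i=1}^kx_iy_ia_i\ \in\ M'_{\beta(\emptyset)}\cap(M^+)^{3k+l}.$$
We have $dz=0$ and $a_iz=0$ for every $i$. So $z\varepsilon_\emptyset$ is a cycle of $\mathrm{Tw}(M')$.

*Step 1: one block.* In
$$\mathrm{Tw}(G)=\langle xt,xya\rangle\oplus G_{(3,3)}\,\varepsilon$$
we have $D(xya)=0$ and $D(xt)=-xya-xat\,\varepsilon$. If $xya$ were a $D$-boundary, then $xat$ would be exact in $G$, and hence in $A$. This contradicts Lemma 3.1(a). So $[xya]\ne0$ in $H(\mathrm{Tw}(G))$.

*Step 2: $z\varepsilon_\emptyset$ is not a boundary.* We have $\mathrm{Tw}(\mathbf G)=\bigotimes_i\mathrm{Tw}(G_i)$. By Step 1 and the Künneth theorem, $(\prod_ix_iy_ia_i)\varepsilon_\emptyset$ is not a boundary in $\mathrm{Tw}(\mathbf G)$.

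By (F3), the map (2) lifts up to homotopy through $\mathbf G\to\mathbf A$ to an $\mathbf N$-linear chain map $\theta:M'\to\mathbf G$ preserving block weights. Both $\mathbf G$ and $\mathbf A$ equal $\mathbb Q$ in weight zero, so $\theta(\mathbf s)=1$. Therefore $\theta(z)=\prod_ix_iy_ia_i$. It follows that $z\varepsilon_\emptyset$ is not a boundary in $\mathrm{Tw}(M')$.

*Step 3: the ideal.* Put $\alpha(K)=(\beta(K),1,\dots,1)$. Then $|\alpha(K)|\le6k+l<q/2$. Since $J$ is a differential ideal,
$$L=\bigoplus_KJ_{\alpha(K)}\,\varepsilon_K$$
is a subcomplex of $\mathrm{Tw}(M')$. It contains $z\varepsilon_\emptyset$.

Suppose $H^j(J)=0$ for all $j<q^{\mu+2}$. By Lemma 2.1, each $(J_{\alpha(K)},d)$ is acyclic. The finite filtration of $L$ by $|K|$ then has acyclic quotients, so $L$ is acyclic. Thus $z\varepsilon_\emptyset$ is a boundary, contradicting Step 2. ∎

Propositions 4.1, 4.2, 5.1 and 5.3 prove Theorem 3.2, and with it Theorem A.

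**Corollary 5.4.** *For every $k$ there is a closed simply connected smooth manifold $Z$ with $\mathrm{Cl}_0(Z)\le2k+2$ and $\mathrm{Hnil}(Z)\ge3k+1$.*

*Proof.* Take $l=1$, and let $B'$ be the model of Proposition 4.1. For a large odd integer $p$, form the square-zero extension
$$P=B'\ltimes\mathrm{Hom}(B',\mathbb Q)[-p].$$
It is simply connected and $(2k+2)$-short, and its cohomology satisfies Poincaré duality in dimension $p$. By the Sullivan–Barge theorem [S, Theorem 13.2], [Ba], a simply connected rational Poincaré duality type of dimension $p\ge5$ with $4\nmid p$ is realized by a closed simply connected smooth manifold. Let $Z$ realize $P$.

For $p$ large, the minimal model $M_Z$ contains $M$ and equals it in degrees $\le q^{\mu+2}$. If an acyclic ideal of $M_Z$ contained $(M_Z^+)^{3k+1}$, its intersection with $M$ would contradict Proposition 5.3. ∎

## 6. Products: proof of Theorem B

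We have $B(1)=T\oplus sA$. Its sub-cdga
$$C=N\oplus sA$$
is quasi-isomorphic to it, because $T/N$ is acyclic. The algebra $C$ is generated by $x,y,a,s,st,sr$. It is 3-short, since $(sA)^2=0$, $(N^+)^4=0$ and $(N^+)^3\cdot sA=0$.

Let $\varphi_1:M_1\to C$ be a weighted minimal model. As in Section 5, its image contains $x,y,a,s$. The cocycle $sya$ is exact in $C$, so it is exact in $M_1$. Its only primitive in $C$ of the relevant weight is $st$. Hence the image also contains $st$.

We use a sphere to supply the remaining generator $sr$. Since $|sr|\equiv3\pmod4$, the number $j=(|sr|+1)/2$ is even. The minimal model of $S^j$ is $\Lambda(e,w)$, with $|e|=j$ and $dw=e^2$. Define
$$C'=C[e]/(e^2-sxt),\qquad \pi:C\otimes\Lambda(e,w)\to C',\qquad \pi(e)=e,\quad\pi(w)=sr .$$
This is a cdga map, because $d(sr)=sxt$.

Put $\tilde w=w-sr$. The source of $\pi$ is $C[e]\otimes\Lambda(\tilde w)$, with $d\tilde w=e^2-sxt$. This element is monic in $e$, so it is not a zero divisor. Hence $\ker\pi=(\tilde w,d\tilde w)$ is acyclic, and
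$$\pi\circ(\varphi_1\otimes1):\ M_1\otimes\Lambda(e,w)\longrightarrow C'\tag{3}$$
is a quasi-isomorphism. It is surjective, because its image contains $x,y,a,s,st,sr$ and $e$.

The algebra $C'$ is 4-short. Indeed, $e^2=x\cdot st\in(C^+)^2$. So a product of five factors, each equal to $e$ or lying in $C^+$, belongs to $(C^+)^4C'=0$.

Now take $k_1=\dots=k_l=1$ in Theorem 3.2. This gives $\mathrm{Hnil}(X)=4l$. Let $Y$ be the product of the $l$ spheres associated as above with the $l$ factors. The tensor product of the maps (3) shows that $\mathrm{Hnil}(X\times Y)\le4l$.

Multiply the cocycle of Proposition 5.1 by $e_1\cdots e_l$. By (F2) we get $\mathrm{cat}_0(X\times Y)\ge3l+l$, so $\mathrm{Hnil}(X\times Y)=4l$.

Finally, the minimal model of $Y$ has a surjective quasi-isomorphism onto $H^*(Y)$, whose cup length is $l$. So $\mathrm{Hnil}(Y)=l$. ∎

## 7. The number of spheres: proof of Theorem C

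We begin with a general form of the puncturing operation that Parent applied to his example [P].

**Lemma 7.1.** *Let $C$ be a finite-dimensional model of $X$ with $C^1=0$, and let $\varphi:M\to C$ be a minimal model. Let $f:C^j\to\mathbb Q$, with $j\geq 2$, be a nonzero linear form, extended by zero to the other degrees. Suppose $f$ vanishes on $\varphi(M)$, on $(C^+)^2$ and on $dC$. Then $\ker f$ is a sub-cdga of $C$ and a model of $X\vee S^{j+1}$.*

*Proof.* Let $\widehat C=C\oplus\mathbb Qu$, where $|u|=j+1$ and
$$u\,\widehat C^+=0,\qquad \hat du=0,\qquad \hat dc=dc+f(c)u .$$
The hypotheses show that $\widehat C$ is a cdga and that
$$M\oplus\mathbb Qu\longrightarrow\widehat C\longleftarrow\ker f$$
are cdga maps. The left map is a quasi-isomorphism by the five lemma. The right map is injective with acyclic two-dimensional cokernel. Finally, $M\oplus\mathbb Qu$ models $X\vee S^{j+1}$. ∎

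**Corollary 7.2.** *If $X$ has a finite-dimensional $n$-short model $C$ with $C^1=0$, then $\mathrm{Hnil}(X\vee S)\le n$ for some finite wedge of spheres $S$.*

*Proof.* If $\varphi$ is surjective, take the empty wedge. Otherwise let $j$ be the least degree in which it is not surjective. All decomposables and boundaries of degree $j$ lie in $\varphi(M)$. So Lemma 7.1 applies to any nonzero form on $C^j/\varphi(M^j)$. It gives an $n$-short model of $X\vee S^{j+1}$ of smaller dimension. Conclude by induction on $\dim C$. ∎

### A space that requires a sphere of one prescribed dimension

Use four weight coordinates, with $\delta=(0,0,1,0)$ and $q\ge16$. Consider the following generators.

| generator | weight | height | differential |
|---|---|---|---|
| $x,\ y,\ g,\ s$ | the four unit vectors, in order | 1 | 0 |
| $a$ | $(1,1,1,0)$ | 2 | $xyg$ |
| $t$ | $(1,2,1,1)$ | 3 | $yas$ |
| $r$ | $\gamma=(2,2,1,1)$ | 3 | $xt$ |

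The generators $x,y,s,a$ are odd, and $g,t,r$ are even. Put $\mathfrak m=(x,y,g,s,a,t)$ and
$$R=\Lambda(x,y,g,s,a,t,r)\big/\big(\mathfrak m^4+(s,t,r)^2\big).$$
Both ideals are stable under $d$. The only generator on which $d^2$ is nonzero is $r$, and $d^2r=-xyas\in\mathfrak m^4$. So $R$ is a finite-dimensional weighted cdga. Let $X_q$ be a finite complex with model $R$, and put $\nu_q=|xt|$.

**Lemma 7.3.**

(a) *$X_q\vee S^{\nu_q}$ has a finite-dimensional 3-short model, and $\mathrm{cat}_0(X_q)=3$.*

(b) *If $\mathrm{Cl}_0(X_q\vee Z)\le3$, then $H^{\nu_q}(Z;\mathbb Q)\ne0$.*

In particular, $X_q$ exhibits the phenomenon $\mathrm{cat}_0<\mathrm{Cl}_0$ of [D] and [PT]. What we need is the control on degrees in (b).

*Proof.* Listing monomials gives
$$R_\gamma=\langle r,\ xt\rangle,\qquad R_{(3,3,2,1)}=\langle ar,\ xygr,\ xat\rangle,\qquad d(ar)=xygr+xat .$$
So $H^{\nu_q}(R)=0$ by Lemma 2.1, and $xat$ is a non-exact cocycle of $R$.

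Let $\varphi:M\to R$ be a weighted minimal model. It has closed generators $x,y,g,s$. The cocycle $xyg$ is exact in $R$, so it has a homogeneous primitive $a\in M$. Likewise, $yas$ has a homogeneous primitive $t\in M$. These elements map to $a,t\in R$, because the primitives in $R$ of those weights are unique. The element $xat\in M$ is a cocycle because $x^2=a^2=0$, and it is not exact. Thus $\mathrm{cat}_0(X_q)\ge3$.

(a) We first show that $r\notin\varphi(M)$. Put $R'=\Lambda(x,y,g,s,a,t)/(xygs)$. The only nonzero monomials in these six generators of length at least 4 and weight $\le\gamma$ are $xygs$ and $xyas$. So $R'\to R$ is bijective in all weights $\alpha\le\gamma$ with $\alpha\neq\gamma$. On the sub-cdga of $M$ generated in these weights, $\varphi$ therefore lifts to a weighted cdga map $\varphi'$ into $R'$.

Suppose $\varphi(v)=r$ with $v\in M_\gamma^3$. Then $dv$ is decomposable, so $\varphi'(dv)$ is defined. It is a cocycle in $(R')^4_\gamma=\mathbb Q\,xt$ that maps to $xt\in R$. But $d(xt)=-xyas\ne0$ in $R'$, a contradiction.

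So Lemma 7.1 applies to the form that extracts the coefficient of $r$. Its kernel is $\mathbb Q\oplus\mathfrak mR$, which is 3-short and models $X_q\vee S^{\nu_q}$. By (F2), $\mathrm{cat}_0(X_q)\le3$.

(b) Let $E$ be a 3-short model of $X_q\vee Z$. The projection onto $X_q$ gives a map $M\to E$ that is injective in cohomology. Denote the images of elements of $M$ by the same letters.

In $E$ we have $d(xt)=-xyas=0$. If $H^{\nu_q}(Z)=0$, then $H^{\nu_q}(E)=0$, so $xt=d\rho$ for some $\rho\in E^+$. Then
$$d(a\rho)=xyg\rho+xat=xat,$$
because $xyg\rho\in(E^+)^4=0$. This contradicts injectivity in cohomology. ∎

### Proof of Theorem C

Choose $q_1<q_2<\cdots$ so that every positive degree of $R$ for $q_{i+1}$ exceeds every degree of $R$ for $q_i$. For $1\le k\le\infty$, put
$$W_k=\bigvee_{i=1}^{k}X_{q_i}.$$
This space has finite type. By Lemma 7.3(a), $W_k\vee\bigvee_{i=1}^kS^{\nu_{q_i}}$ has a 3-short model. Together with (F2), this gives $\mathrm{cat}_0(W_k)=3$.

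Suppose $\mathrm{Hnil}(W_k\vee S)=3$ for a wedge of spheres $S$. Then $\mathrm{Cl}_0(W_k\vee S)\le3$. For $j\ne i$, the space $X_{q_j}$ has no cohomology in degree $\nu_{q_i}$. So Lemma 7.3(b) forces $S$ to contain a sphere of dimension $\nu_{q_i}$ for each summand $X_{q_i}$. Hence $\sigma(W_k)\ge k$. In particular $\sigma(W_\infty)=\infty$.

Now let $k$ be finite. Corollary 7.2 shows that $p=\sigma(W_k)$ is finite. Choose spheres $S_1,\dots,S_p$ realizing this minimum. For $0\le j\le k$, put
$$Y_j=W_k\vee S_1\vee\dots\vee S_{p-j}.$$
Then $\mathrm{cat}_0(Y_j)=3$. The remaining $j$ spheres show that $\sigma(Y_j)\le j$, and the minimality of $p$ shows that $\sigma(Y_j)\ge j$. Since $k$ was arbitrary, every finite value occurs. ∎
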